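\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\tk}{{}^\kappa2}
\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\len}{\mathrm{l}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Incompatible closed graphs on generalized Cantor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. We show in ZFC that the closed graphs on $\tk$ without a $\kappa$-coloring have no least element and no finite basis, answering a question of Casarosa and Schlicht. The same holds for bianalytic and for Baire measurable colorings. The reason is that Hedetniemi's conjecture fails, in a definable way, below every graph without a $\kappa$-coloring. For coanalytic graphs on the Cantor space, every basis has size at least continuum.
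\end{abstract}

\maketitle

\section{Introduction}

When a graph cannot be colored with few colors, one hopes to find a canonical obstruction. For analytic graphs on Polish spaces, Kechris, Solecki and Todor\v{c}evi\'c found a single one: such a graph has no Borel coloring with countably many colors if and only if it receives a continuous homomorphism from their graph $G_0$ \cite{KST}. Many dichotomies of descriptive set theory can be derived from this fact \cite{Mil}. For infinite Borel chromatic number, on the other hand, Todor\v{c}evi\'c and Vidny\'anszky showed that no such theorem is possible \cite{TV}.

We consider the generalized Cantor and Baire spaces $\tk$ and $\kk$, where $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Open graphs on $\tk$ can have a canonical obstruction. By work of Schlicht and Szir\'aki \cite{SS}, it is consistent relative to an inaccessible cardinal that each of them has a $\kappa$-coloring or a $\kappa$-perfect clique. Casarosa and Schlicht \cite{CS} proved that the direct analogue $G_0^\kappa$ of $G_0$ does not serve this purpose for closed graphs. They asked whether it is consistent that some closed graph on $\tk$ is least, under continuous homomorphisms, among the closed graphs that are not $\kappa$-colorable \cite[Question 6.1]{CS}. Our main result shows that it is not.

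\begin{theorem}[see Theorem \ref{antichain}]\label{intro antichain}
There are closed graphs $A_m$ on $\tk$ for $m\in\omega$, none of which has a $\kappa$-coloring, such that every graph on $\tk$ with homomorphisms to two of them has a $\kappa$-coloring. If the two homomorphisms are $\kappa$-bianalytic, or $\kappa$-Baire measurable, then the coloring can be chosen with the same property.
\end{theorem}

Thus no finite list of obstructions characterizes the closed graphs that have a $\kappa$-coloring. This remains so if one asks for a coloring that is $\kappa$-Baire measurable, or that belongs to any given class containing the $\kappa$-bianalytic functions. Since $G_0^\kappa$ has no $\kappa$-Baire measurable $\kappa$-coloring \cite[Lemma 2.1]{CS}, it maps continuously to at most one $A_m$, and we recover \cite[Theorem 1.1]{CS}. The question can also be posed for $\kappa$-Borel colorings only. We do not decide that variant, but Theorem \ref{intro antichain} shows that a least graph for it would have a coloring that is both $\kappa$-bianalytic and $\kappa$-Baire measurable.

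Theorem \ref{intro antichain} is proved in Section \ref{section splitting}. It follows from the next result, which shows that passing to the graphs below a given one does not help.

\begin{theorem}[see Theorems \ref{splitting} and \ref{closed splitting}]\label{intro splitting}
Suppose that $G$ is any graph without a $\kappa$-coloring.
\begin{enumerate}
\item There are graphs $H_0$ and $H_1$ without $\kappa$-colorings, both with homomorphisms to $G$, such that $H_0\times H_1$ has a $\kappa$-coloring.
\item If $G$ is a closed graph on $\kk$, then $H_0$ and $H_1$ can be chosen as closed graphs on $\kk$, the homomorphisms continuous and the coloring $\kappa$-bianalytic.
\end{enumerate}
In particular, no closed graph on $\kk$ is minimal among those without a $\kappa$-coloring.
\end{theorem}

Unless $\kappa$ is weakly compact, $\kk$ is homeomorphic to $\tk$ \cite{HN}, so the same then holds for $\tk$.

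Hedetniemi's conjecture states that the chromatic number of a product of two graphs is the minimum of their chromatic numbers. Hajnal \cite{Haj} refuted it for uncountable chromatic numbers by means of disjoint stationary sets. From his proof we take the idea of coloring a pair of vertices by the place that an ordinal attached to one of them occupies in an enumeration attached to the other. We have no definable stationary partition of $\kappa^+$ at our disposal. Instead, our graphs prescribe how an edge moves \emph{all} ordinals that are enumerated early, and two such prescriptions can contradict each other. The lower bounds use the interleaving argument familiar from the Specker graphs of Erd\H{o}s and Hajnal \cite{EH}. Their graphs of large odd girth already show that there is no least graph when definability is ignored.

The method also applies to the Cantor space. Kanovei \cite{Kan} extended the $G_0$-dichotomy beyond analytic graphs by allowing uncountably many colors. With countably many colors, it fails for a coanalytic graph \cite[Remark 3.5]{CS}. The following shows that it cannot be repaired with fewer than continuum many obstructions, as soon as the colorings may be measurable for the $\sigma$-algebra generated by the analytic sets.

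\begin{theorem}[see Theorem \ref{coanalytic}]
There are continuum many coanalytic graphs on ${}^\omega2$ of uncountable chromatic number such that the product of any two of them has a countable coloring whose classes are analytic or coanalytic.
\end{theorem}

This is proved in Section \ref{section coanalytic}.

\section{Preliminaries}

Until Section \ref{section coanalytic}, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular, it is regular. For a set $I$ of size $\kappa$, the topology of ${}^I\kappa$ is generated by the sets $N_s=\{x\mid s\subseteq x\}$ for partial functions $s$ of size ${<}\kappa$. We identify this space with $\kk$ via a bijection between $I$ and $\kappa$. Unions of fewer than $\kappa$ closed sets are closed. We write $\len(s)$ for the length of a sequence $s$, and $\Delta(t,t')$ for the first place where distinct sequences $t$ and $t'$ differ.

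The terms $F_\sigma$, Borel, meager and Baire property refer to unions of size $\kappa$, and we omit the prefix $\kappa$. A subset of a space $X$ is \emph{analytic} if it is the projection of a closed subset of $X\times\kk$. A function is \emph{bianalytic} if its graph is analytic. For functions into $\kappa$, this means that all fibers are analytic. We use the following standard facts (see \cite{FHK}). The analytic sets include the Borel sets, and they are closed under unions and intersections of size $\kappa$ and under continuous images and preimages. No nonempty open subset of $\tk$ or $\kk$ is meager. Every Baire measurable function into $\kk$ is continuous off a meager set.

A \emph{graph} on $X$ is an irreflexive binary relation on $X$. It is \emph{closed} if it is relatively closed in the complement of the diagonal. Symmetry is not needed, but all graphs that we construct are symmetric if the given ones are. A \emph{$\kappa$-coloring} is a map into a set of size at most $\kappa$, identified with a subset of $\kappa$, that takes distinct values at the ends of each edge. The edges of the \emph{product} $G\times H$ are the pairs $((x,u),(y,v))$ with $(x,y)\in G$ and $(u,v)\in H$.

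Let $\WO\subseteq{}^{\kappa\times\kappa}2$ be the set of codes $w$ for wellorders $<_w$ of $\kappa$. It is closed, since an infinite descending sequence is witnessed by countably many coordinates. Let $|w|$ denote the order type of $<_w$ and $o_w\colon\kappa\to|w|$ its rank function, which is a bijection. The \emph{comparison sets} are the subsets of $\WO\times\WO$ generated by relative complements and unions of size $\kappa$ from the sets
$$\{(w_0,w_1)\mid o_{w_a}(j)\leq o_{w_b}(l)\}\qquad(a,b<2,\ j,l<\kappa).$$
For example, $|w_0|\leq|w_1|$ defines a comparison set.

\begin{lemma}\label{wellorders}\
\begin{enumerate}
\item Every comparison set is analytic.
\item For $\eta<\kappa^+$, the intersection of a comparison set with $\{(w,v)\mid |w|,|v|\leq\eta\}$ is Borel.
\item Suppose that $X\subseteq\tk$ has the Baire property and $f\colon X\to\WO$ is Baire measurable. Then there is some $\eta<\kappa^+$ such that $|f(x)|\leq\eta$ for all $x\in X$ outside a meager set.
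\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $o_w(j)\leq o_v(l)$ if and only if the $<_w$-predecessors of $j$ embed into the $<_v$-predecessors of $l$. This is analytic. So is its negation, which says that $o_v(l)\leq o_w(j')$ for some $j'<_w j$. The subsets of $\WO\times\WO$ that are analytic together with their relative complements are closed under the generating operations.

(2) The sets $\{w\in\WO\mid o_w(j)\leq\alpha\}$ are Borel by induction on $\alpha<\kappa^+$, and only $\kappa$ many ordinals $\alpha$ are relevant.

(3) After removing a meager set, we can assume that $f$ is continuous and $X$ is a comeager subset of an open set $U$. Consider the pairs $(s,j)\in{}^{<\kappa}2\times\kappa$ with $N_s\subseteq U$. Let $(s',j')\prec(s,j)$ if $s\subseteq s'$ and $j'<_{f(x)}j$ for all $x\in N_{s'}\cap X$. If $((s_k,j_k)\mid k\in\omega)$ were descending, then some $x\in X$ would extend $\bigcup_k s_k$, and $f(x)$ would be illfounded. Hence $\prec$ is wellfounded, and its ranks are below some $\eta<\kappa^+$. If $x\in N_s\cap X$ and $j'<_{f(x)}j$, then $(s',j')\prec(s,j)$ for some $s'\subseteq x$ by continuity. By induction, $o_{f(x)}(j)$ is therefore at most the rank of $(s,j)$ for all $x\in N_s\cap X$. So $|f(x)|\leq\eta$ on $X$.
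\end{proof}

\begin{definition}
A function $c\colon Z\to\kappa$ is \emph{robust} if it is bianalytic and $c\circ f$ is Baire measurable whenever $X\subseteq\tk$ has the Baire property and $f\colon X\to Z$ is Baire measurable. Two graphs are \emph{incompatible} if their product has a robust $\kappa$-coloring.
\end{definition}

If $c$ is robust and $g$ is continuous, then $c\circ g$ is robust. Hence if $K_0$ and $K_1$ are incompatible and $H_\varepsilon$ has a continuous homomorphism to $K_\varepsilon$ for $\varepsilon=0,1$, then $H_0$ and $H_1$ are incompatible.

Closed graphs are $F_\sigma$, and products of $F_\sigma$ graphs are $F_\sigma$. The next lemma allows us to return from $F_\sigma$ graphs to closed ones.

\begin{lemma}\label{closing}
Suppose that $F$ is an $F_\sigma$ graph on $\kk$ without a $\kappa$-coloring. Then there is a closed graph $F^*$ on $\kk$ without a $\kappa$-coloring that has a continuous homomorphism to $F$.
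\end{lemma}
\begin{proof}
Write $F$ as an increasing union of closed sets $F_k$ for $k<\kappa$, symmetric if $F$ is. We define $F^*$ on $\kk\times\kk$. Let $((x,t),(x',t'))\in F^*$ if $t\neq t'$ and for $i=\Delta(t,t')$,
$$x\res i=x'\res i\quad\text{and}\quad(x,x')\in F_{\max\{t(i),t'(i)\}}.$$
The first projection is a continuous homomorphism to $F$.

To see that $F^*$ is closed, suppose that $(x,t)\neq(x',t')$, and let $i$ be least with $(x(i),t(i))\neq(x'(i),t'(i))$. Let $U$ be the clopen set of pairs that agree with the given pair up to and including $i$ in all four coordinates. If $t(i)=t'(i)$, then $U$ contains no edge. Otherwise, $F^*\cap U$ is defined by membership of the first coordinates in a single $F_k$, so it is closed.

Suppose that $c$ is a $\kappa$-coloring of $F^*$. Since $\kk$ is not meager, for each $x$ there are $\gamma<\kappa$ and $u\in{}^{<\kappa}\kappa$ such that $\{t\mid c(x,t)=\gamma\}$ is dense in $N_u$. Assign the triple $(\gamma,u,x\res\len(u))$ to $x$. There are only $\kappa$ many triples, so for some $k<\kappa$ the ends of some $(x,x')\in F_k$ receive the same one. Pick $t\supseteq u^\smallfrown k$ and $t'\supseteq u^\smallfrown(k+1)$ with $c(x,t)=c(x',t')=\gamma$. Then $((x,t),(x',t'))\in F^*$, a contradiction.
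\end{proof}

\section{An incompatible pair}\label{section pair}

We compare two sequences of ordinals by looking at the entries where they differ.

\begin{definition}\label{chains}
Suppose that $a$ and $a'$ are ordinal valued functions with the same domain. An index $j$ is \emph{raised} if $a(j)<a'(j)$, \emph{lowered} if $a(j)>a'(j)$, and \emph{moved} in either case. Let $I(j)$ be the closed interval of ordinals with endpoints $a(j)$ and $a'(j)$.

An \emph{$n$-chain} for $(a,a')$ is a sequence $(j_0,\dots,j_{n-1})$ of moved indices with $\max I(j_k)<\min I(j_{k+1})$ for all $k<n-1$. It is a chain \emph{in $J$} if all its terms belong to $J$. For $n\geq2$, its \emph{sign} is $0$ if its last two terms are both raised or both lowered, and $1$ otherwise.
\end{definition}

Chains and signs do not change when $a$ and $a'$ are exchanged. For $w,w'\in\WO$, a chain for $(w,w')$ means a chain for $(o_w,o_{w'})$. For $2\leq n<\omega$, $\varepsilon<2$ and $d,i<\kappa$, let $R^{n,\varepsilon}_{d,i}$ be the set of $(w,w')\in\WO\times\WO$ such that
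\begin{itemize}
\item there is an $n$-chain for $(w,w')$ in $d$, and
\item every $n$-chain for $(w,w')$ in $\max\{d,i\}$ has sign $\varepsilon$.
\end{itemize}
This is a symmetric comparison set. Fix a closed set $C^{n,\varepsilon}_{d,i}\subseteq\WO\times\WO\times\kk$ that projects onto it.

Our graphs live on the closed set
$$Y=\WO\times\kappa\times{}^{\kappa\times\kappa}\kappa\times\tk.$$
In a vertex $(w,d,z,t)$, we read $z$ as a list $(z_k\mid k<\kappa)$ of elements of $\kk$. It supplies witnesses for the analytic relations above. The last coordinate determines how many entries of the wellorders are inspected.

\begin{definition}
Two elements $(w,d,z,t)$ and $(w',d',z',t')$ of $Y$ are adjacent in $K^n_\varepsilon$ if $d=d'$, $t\neq t'$ and for $i=\Delta(t,t')$ there is some $k<\kappa$ with
$$(w,w',z_k)\in C^{n,\varepsilon}_{d,i}\quad\text{or}\quad(w',w,z'_k)\in C^{n,\varepsilon}_{d,i}.$$
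\end{definition}

For fixed $d$, $i$ and $k$, this condition is closed. Thus $K^n_\varepsilon$ is a symmetric $F_\sigma$ graph, and each of its edges satisfies $(w,w')\in R^{n,\varepsilon}_{d,\Delta(t,t')}$. We view it as a graph on $\kk$ in which the points outside $Y$ have no neighbors.

\begin{proposition}\label{incompatible}
$K^n_0$ and $K^n_1$ are incompatible for every $n\geq2$.
\end{proposition}
\begin{proof}
The pairs outside $Y\times Y$ receive one separate color. Consider a pair $p=((w,d,z,t),(v,e,y,s))$ in $Y\times Y$.

If $|w|\leq|v|$, define $h\colon d\to\kappa$ by $o_v(h(j))=o_w(j)$. Let $i<\kappa$ be least with $\ran(h)\subseteq i$, and let $c(p)=(0,h,s\res i)$.

If $|v|<|w|$, define $h\colon e\to\kappa$ by $o_w(h(j))=o_v(j)$. Let $i<\kappa$ be least with $\ran(h)\subseteq i$, and let $c(p)=(1,h,t\res i)$.

This uses $\kappa^{<\kappa}=\kappa$ many colors. Each fiber in $Y\times Y$ is given by a comparison set for $(w,v)$ and a clopen condition on the other coordinates. So $c$ is bianalytic by Lemma \ref{wellorders}(1). Given a Baire measurable $f\colon X\to\kk\times\kk$, Lemma \ref{wellorders}(3) bounds the order types of both wellorders on $f^{-1}(Y\times Y)$ outside a meager set. Hence $c\circ f$ is Baire measurable by Lemma \ref{wellorders}(2), and $c$ is robust.

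Suppose that $p$ is adjacent to $p'=((w',d,z',t'),(v',e,y',s'))$ and that $c(p)=c(p')=(0,h,s\res i)$. By the edge of $K^n_0$, there is an $n$-chain $(j_0,\dots,j_{n-1})$ for $(w,w')$ in $d$, and it has sign $0$. Since the same function $h$ belongs to both vertices,
$$o_v(h(j_k))=o_w(j_k)\quad\text{and}\quad o_{v'}(h(j_k))=o_{w'}(j_k)$$
for all $k<n$. Therefore $(h(j_0),\dots,h(j_{n-1}))$ is an $n$-chain for $(v,v')$ in $i$ with sign $0$. But $\Delta(s,s')\geq i$, so the edge of $K^n_1$ requires this chain to have sign $1$. This is a contradiction. The colors of the form $(1,h,t\res i)$ are treated symmetrically.
\end{proof}

\section{A splitting theorem}\label{section splitting}

We will show that the graphs $K^n_\varepsilon$ keep a large chromatic number after multiplication with a given graph $G$, for a suitable $n$. An edge of $G$ may force some ordinals to move in a way that we cannot control. The next lemma ensures that these account for only finitely many terms of a chain.

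\begin{lemma}\label{finite chains}
Suppose that $|J|<\kappa$. There is a function $\varphi_J\colon{}^J(\kappa^+)\to\kappa$ such that whenever $\varphi_J(a)=\varphi_J(a')$, the lengths of the chains for $(a,a')$ have a finite bound.
\end{lemma}
\begin{proof}
Fix injections $e_\delta\colon\delta\to\kappa$ for $\delta<\kappa^+$. Given $a$, let $(\delta_\nu\mid\nu<\eta)$ be the increasing enumeration of the closure of $\ran(a)$ in $\kappa^+$. It is continuous and $\eta<\kappa$. Define $\pi\colon J\to\eta$ by $a(j)=\delta_{\pi(j)}$. Let $\varphi_J(a)$ code
$$\eta,\quad\pi\quad\text{and}\quad(e_{\delta_\nu}(\delta_\mu)\mid\mu<\nu<\eta).$$
There are at most $\kappa^{<\kappa}=\kappa$ possibilities for these data.

Suppose that $\varphi_J(a)=\varphi_J(a')$ and that there are chains for $(a,a')$ of all finite lengths. Choose moved indices $j_0,j_1,\dots$ recursively so that $I(j_k)$ lies above the previous intervals and $\max I(j_k)$ is as small as possible. By induction on $k$, if $(l_0,\dots,l_k)$ is a chain, then $j_k$ exists and $\max I(j_k)\leq\max I(l_k)$. So the recursion does not stop, and
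$$\delta=\sup_{k\in\omega}a(j_k)=\sup_{k\in\omega}a'(j_k).$$
Let $\nu=\sup_k\pi(j_k)$. By continuity, $\delta$ is the $\nu$th element of the closures of both $\ran(a)$ and $\ran(a')$. The value recorded for $\mu=\pi(j_0)$ and $\nu$ gives $e_\delta(a(j_0))=e_\delta(a'(j_0))$. Hence $j_0$ is not moved, a contradiction.
\end{proof}

\begin{theorem}\label{splitting}
Suppose that $G$ is any graph without a $\kappa$-coloring. Then there is some $n\geq2$ such that neither $G\times K^n_0$ nor $G\times K^n_1$ has a $\kappa$-coloring.
\end{theorem}
\begin{proof}
Suppose towards a contradiction that for each $n\geq2$, there are $\varepsilon_n<2$ and a $\kappa$-coloring $c_n$ of $G\times K^n_{\varepsilon_n}$.

Let $\alpha$ and $\beta$ range over $[\kappa,\kappa^+)$. Fix $w^\beta\in\WO$ with $|w^\beta|=\beta$ and write $o_\beta$ for its rank function. Choose a list $z^\beta$ that contains a witness in $C^{n,\varepsilon}_{d,i}$ for each true statement of the form $(w^\beta,w^\alpha)\in R^{n,\varepsilon}_{d,i}$ with $\alpha\leq\beta$. This is possible, since there are at most $\kappa$ such statements. By symmetry, for all $\alpha$ and $\beta$, the vertices $(w^\alpha,d,z^\alpha,t)$ and $(w^\beta,d,z^\beta,t')$ are then adjacent in $K^n_\varepsilon$ whenever $t\neq t'$ and $(w^\alpha,w^\beta)\in R^{n,\varepsilon}_{d,\Delta(t,t')}$.

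Let $x$ be a vertex of $G$. For any $\beta$, $n\geq 2$ and $d<\kappa$, the map $t\mapsto c_n(x,(w^\beta,d,z^\beta,t))$ is not injective, since $2^\kappa>\kappa$. So we can choose
$$g_x(\beta,n,d)=(\gamma,u)\in\kappa\times{}^{<\kappa}2$$
such that this map takes the value $\gamma$ both at an extension of $u^\smallfrown0$ and at an extension of $u^\smallfrown1$. If $(x,y)\in G$, then
\begin{equation}\label{forbidden}
g_x(\alpha,n,d)=g_y(\beta,n,d)=(\gamma,u)\quad\Longrightarrow\quad(w^\alpha,w^\beta)\notin R^{n,\varepsilon_n}_{d,\len(u)}.
\end{equation}
Otherwise, the extension of $u^\smallfrown0$ for $(x,\alpha)$ and the extension of $u^\smallfrown1$ for $(y,\beta)$ would yield an edge of $G\times K^n_{\varepsilon_n}$ with both ends of color $\gamma$.

For a variable $b$ ranging over functions from a fixed set into $\kappa^+$, let $\exists^*b\ \psi(b)$ mean that for every $\xi<\kappa^+$, there is some $b$ with $\psi(b)$ all of whose values are above $\xi$.

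\begin{claim*}
For every vertex $x$ of $G$, there are a limit ordinal $i<\kappa$, a partition $i=J\cup J_0\cup J_1$ with $J_0,J_1\neq\emptyset$, a function $q\colon(\omega\setminus2)\times i\to\kappa\times{}^{<i}2$ and a function $a\colon J\to\kappa^+$ such that
$$\exists^*b_0\ \exists^*b_1\ S_x(b_0,b_1).$$
Here $b_k\colon J_k\to\kappa^+$, and $S_x(b_0,b_1)$ states that there is some $\beta$ with $o_\beta\res i=a\cup b_0\cup b_1$ and $g_x(\beta,n,d)=q(n,d)$ for all $n\geq2$ and $d<i$.
\end{claim*}
\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal. Take elementary submodels $M_0\in M_1$ of $H_\theta$ of size $\kappa$ that are closed under sequences of length ${<}\kappa$, include $\kappa+1$, and contain $g_x$ and $(w^\beta\mid\kappa\leq\beta<\kappa^+)$. Then $M_0\subseteq M_1$, and $\delta_k=M_k\cap\kappa^+$ are ordinals with $\delta_0<\delta_1$. Let $\beta=\delta_1+1$.

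Since $\kappa$ is regular and uncountable, there is a limit ordinal $i<\kappa$ such that $\delta_0,\delta_1\in o_\beta[i]$ and $g_x(\beta,n,d)\in\kappa\times{}^{<i}2$ for all $n\geq2$ and $d<i$. Let $q(n,d)=g_x(\beta,n,d)$ for these $n$ and $d$. Put $j<i$ into $J$, $J_0$ or $J_1$ according to whether $o_\beta(j)<\delta_0$, $\delta_0\leq o_\beta(j)<\delta_1$ or $\delta_1\leq o_\beta(j)$. Let $a$, $a_0$ and $a_1$ be the corresponding restrictions of $o_\beta$.

By the closure of the models, $i,J,J_0,J_1,q,a\in M_0$ and $a_0\in M_1$. Hence $S_x\in M_0$. Moreover, $\beta$ witnesses $S_x(a_0,a_1)$. If $\exists^*b_1\ S_x(a_0,b_1)$ failed, then there would be a counterexample $\xi$ in $M_1$. But then $\xi<\delta_1$, so all values of $a_1$ are above $\xi$. Thus $\exists^*b_1\ S_x(a_0,b_1)$ holds. The same argument with $M_0$ and $a_0$ proves the claim.
\end{proof}

Fix such objects for each $x$, write $a^x$ for $a$, and assign to $x$ the tuple
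$$(i,J,J_0,J_1,q,\varphi_J(a^x)).$$
There are only $\kappa$ many tuples. Since $G$ has no $\kappa$-coloring, the ends of some edge $(x,y)$ receive the same one. By Lemma \ref{finite chains}, the chains for $(a^x,a^y)$ have a maximal length $m<\omega$, possibly $0$. Let $n=m+2$.

We now use the claim to choose four functions, one after the other. The values of each are to lie above all values of $a^x$, $a^y$ and the functions chosen before it. This is possible since their ranges are bounded in $\kappa^+$. First choose $b_0$ with $\exists^*b\ S_x(b_0,b)$, and then $b_0'$ with $\exists^*b\ S_y(b'_0,b)$. Next choose $b_1$ and $b_1'$ with $S_x(b_0,b_1)$ and $S_y(b_0',b_1')$, taking $b_1$ first if $\varepsilon_n=0$ and $b'_1$ first if $\varepsilon_n=1$. Let $\alpha$ witness $S_x(b_0,b_1)$ and let $\beta$ witness $S_y(b'_0,b'_1)$.

Consider the intervals $I(j)$ for the pair $(w^\alpha,w^\beta)$ and $j<i$. Those with $j\in J$ lie below those with $j\in J_0$, and these lie below those with $j\in J_1$. Any two intervals with indices in $J_0$ meet, and so do any two with indices in $J_1$. Hence the $n$-chains in $i$ are precisely the $m$-chains in $J$ followed by one element of $J_0$ and one element of $J_1$. In particular, such a chain exists. Since $i$ is a limit, it lies in some $d<i$. All indices in $J_0$ are raised. Those in $J_1$ are raised if $\varepsilon_n=0$ and lowered if $\varepsilon_n=1$. So every $n$-chain in $i$ has sign $\varepsilon_n$.

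Let $q(n,d)=(\gamma,u)$. Then $\len(u)<i$ and therefore $(w^\alpha,w^\beta)\in R^{n,\varepsilon_n}_{d,\len(u)}$. Since $g_x(\alpha,n,d)=g_y(\beta,n,d)=(\gamma,u)$, this contradicts \eqref{forbidden}.
\end{proof}

Theorem \ref{intro splitting}(1) follows from this and Proposition \ref{incompatible} by letting $H_\varepsilon=G\times K^n_\varepsilon$. We turn to closed graphs.

\begin{theorem}\label{closed splitting}
Suppose that $G$ is a closed graph on $\kk$ without a $\kappa$-coloring. Then there are incompatible closed graphs $H_0$ and $H_1$ on $\kk$ without $\kappa$-colorings, both with continuous homomorphisms to $G$. There is no homomorphism from $G$ to either of them.
\end{theorem}
\begin{proof}
Take $n$ as in Theorem \ref{splitting}. The graphs $G\times K^n_\varepsilon$ are $F_\sigma$, so Lemma \ref{closing} yields closed graphs $H_\varepsilon=(G\times K^n_\varepsilon)^*$ without $\kappa$-colorings. Each $H_\varepsilon$ has continuous homomorphisms to $G$ and to $K^n_\varepsilon$. Thus $H_0$ and $H_1$ are incompatible by Proposition \ref{incompatible}. If $G$ had a homomorphism to $H_\varepsilon$, then $H_{1-\varepsilon}$ would have one to $H_0\times H_1$, and so it would have a $\kappa$-coloring.
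\end{proof}

The next theorem is stated for $\tk$ and includes the case that $\kappa$ is weakly compact.

\begin{theorem}\label{antichain}
There are pairwise incompatible closed graphs $A_m$ on $\tk$ for $m\in\omega$, none of which has a $\kappa$-coloring. If $B$ is a graph on $\tk$ with homomorphisms $f$ to $A_m$ and $g$ to $A_l$, where $m\neq l$, then $B$ has a $\kappa$-coloring. This coloring is bianalytic if $f$ and $g$ are bianalytic, and Baire measurable if they are Baire measurable.
\end{theorem}
\begin{proof}
Let $D_0$ be the complete graph on $\kk$. Apply Theorem \ref{closed splitting} to $D_m$ and call the resulting graphs $E_m$ and $D_{m+1}$. If $m<l$, then $E_l$ has a continuous homomorphism to $D_{m+1}$. So the graphs $E_m$ are pairwise incompatible.

Let $Q$ be the set of eventually zero elements of $\tk$. It has size $\kappa$. The map that sends $x\in\kk$ to the concatenation of the blocks $(0^{x(i)})^\smallfrown1$ for $i<\kappa$ is a homeomorphism from $\kk$ onto $\tk\setminus Q$. Use it to regard $E_m$ as a graph on $\tk\setminus Q$, and let $A_m$ be the closure of $E_m$ in the complement of the diagonal of $\tk$. Since $E_m$ is closed, it is the restriction of $A_m$ to $\tk\setminus Q$. In particular, $A_m$ has no $\kappa$-coloring.

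For $m\neq l$, extend a robust $\kappa$-coloring of $E_m\times E_l$ to $\tk\times\tk$ using new colors. Give $(x,y)$ the color $(0,x)$ if $x\in Q$, and the color $(1,y)$ if $x\notin Q$ and $y\in Q$. The new fibers are Borel and contain no edges of $A_m\times A_l$. So the extension $c$ is a robust $\kappa$-coloring of $A_m\times A_l$.

Finally, $x\mapsto c(f(x),g(x))$ is a $\kappa$-coloring of $B$. If $f$ and $g$ have analytic graphs, then its fibers are projections of analytic sets. If $f$ and $g$ are Baire measurable, then so is the coloring, since $c$ is robust.
\end{proof}

In particular, a graph without a $\kappa$-coloring of one of these kinds has continuous homomorphisms to at most one $A_m$. So finitely many such graphs cannot form a basis, that is, some closed graph without any $\kappa$-coloring receives a continuous homomorphism from none of them.

\section{A continuum of coanalytic graphs}\label{section coanalytic}

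In this section, all notions have their classical meaning, and $\WO$ is the coanalytic set of codes for wellorders of $\omega$. Chains and signs are as in Definition \ref{chains}. Since $\Delta(t,t')$ is now finite, the length of the prescribed chains can grow with it. This allows us to code a real into their signs.

For $r\colon\omega\setminus2\to2$, define a graph $L_r$ on $\WO\times{}^\omega2$ as follows. The vertices $(w,t)$ and $(w',t')$ are adjacent if $t\neq t'$ and the following hold for $i=\Delta(t,t')$ and all $n$ with $2\leq n\leq i$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $(0,2,\dots,2n-2)$ is a chain for $(w,w')$.
\item Every $n$-chain for $(w,w')$ in $2i$ whose last term $j$ satisfies $o_w(j)\leq o_w(2n-2)$ or $o_{w'}(j)\leq o_{w'}(2n-2)$ has sign $r(n)$.
\end{enumerate}
Note that (b) applies to the chain in (a). Comparisons of ranks and their negations define coanalytic subsets of $\WO\times\WO$, so $L_r$ is coanalytic. We view it as a graph on ${}^{\omega\times\omega}2\times{}^\omega2$, which is a copy of the Cantor space.

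\begin{theorem}\label{coanalytic}\
\begin{enumerate}
\item No $L_r$ has a countable coloring.
\item If $r\neq r'$, then $L_r\times L_{r'}$ has a countable coloring whose classes are analytic or coanalytic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $c$ is a countable coloring of $L_r$. For each $w\in\WO$, choose $g(w)=(\gamma,u)$ such that $t\mapsto c(w,t)$ takes the value $\gamma$ at extensions of both $u^\smallfrown0$ and $u^\smallfrown1$. It suffices to find $v,v'\in\WO$ with $g(v)=g(v')=(\gamma,u)$ that satisfy (a) and (b) for $i=\len(u)$ and $2\leq n\leq i$.

Take countable elementary submodels $M_0\in M_1\in\cdots$ of a sufficiently large $H_\theta$ with $g\in M_0$, and let $\delta_k=M_k\cap\omega_1$. Choose $w\in\WO$ with $o_w(2k)=\delta_k$ for all $k$. Let $g(w)=(\gamma,u)$ and $i=\len(u)$. If $i<2$, we can take $v=v'=w$, so assume that $i\geq2$.

Let $J=\{j<2i\mid o_w(j)<\delta_0\}$. Put each remaining $j<2i$ into $J_k$, where $k<i$ is largest with $\delta_k\leq o_w(j)$. Thus $2k\in J_k$. For functions $b_k\colon J_k\to\omega_1$, let $S(b_0,\dots,b_{i-1})$ state that there is some $v\in\WO$ with
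$$g(v)=(\gamma,u)\quad\text{and}\quad o_v\res2i=(o_w\res J)\cup b_0\cup\dots\cup b_{i-1}.$$
Then $S\in M_0$, and $S$ holds of the functions $o_w\res J_k$. For each $k<i$, the functions $o_w\res J_l$ with $l<k$ belong to $M_k$, while all values of $o_w\res J_k$ are at least $\delta_k$. Applying the argument from the claim in Theorem \ref{splitting} to $M_{i-1},\dots,M_0$ in turn, with $\omega_1$ in place of $\kappa^+$, we obtain
$$\exists^*b_0\cdots\exists^*b_{i-1}\ S(b_0,\dots,b_{i-1}).$$

Use this to build two solutions $(b_k\mid k<i)$ and $(b'_k\mid k<i)$ of $S$. In step $k$, choose $b_k$ and $b'_k$ one after the other, each above all values used so far. For $k\geq1$, choose them in the same order as in step $k-1$ if $r(k+1)=0$, and in the opposite order otherwise. Let $v$ and $v'$ be the witnesses for the two solutions.

The indices in $J$ are not moved. The chains for $(v,v')$ in $2i$ are exactly the sequences whose terms come from sets $J_k$ with strictly increasing $k$. This gives (a). The last term of a chain as in (b) lies in some $J_k$ with $k\leq n-1$. So its terms come from $J_0,\dots,J_{n-1}$, and its sign is $r(n)$.

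(2) Fix $n$ with $r(n)\neq r'(n)$. The pairs in which one of the two relations is not a wellorder have no neighbors and form one analytic color class. Consider any other pair $((w,t),(v,s))$.

If $\max_{k<n}o_w(2k)\leq\max_{k<n}o_v(2k)$, define $h\colon n\to\omega$ by $o_v(h(k))=o_w(2k)$. Let $i\geq n$ be least with $\ran(h)\subseteq i$, and use the color $(0,h,t\res i,s\res i)$. In the other case, exchange the roles of $w$ and $v$ and use the color $(1,h,t\res i,s\res i)$. These classes are coanalytic.

Suppose that $((w,t),(v,s))$ and $((w',t'),(v',s'))$ are adjacent and have the same color, say of the first kind. Both $\Delta(t,t')$ and $\Delta(s,s')$ are at least $i$. By the edge of $L_r$, the sequence $(0,2,\dots,2n-2)$ is a chain for $(w,w')$ with sign $r(n)$. So $(h(0),\dots,h(n-1))$ is a chain for $(v,v')$ in $i$ with sign $r(n)$. By (a), both maxima above are attained at $k=n-1$, and hence $o_v(h(n-1))\leq o_v(2n-2)$. Now (b) for the edge of $L_{r'}$ says that this chain has sign $r'(n)$, a contradiction.
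\end{proof}

It follows that a graph on a Polish space with Borel homomorphisms to two of the graphs $L_r$ has a countable coloring with analytic or coanalytic classes. Such a coloring is $\boldsymbol\Delta^1_2$, Baire measurable and universally measurable. So for each of these kinds of colorings, and for arbitrary ones, every basis under Borel homomorphisms for the coanalytic graphs without a countable coloring of that kind has size at least continuum.

\section{Open questions}

For uncountable $\kappa$, we obtained only countably many pairwise incompatible graphs. Lemma \ref{finite chains} indicates why the argument of Section \ref{section coanalytic} does not carry over: $\kappa$ many colors suffice to rule out infinite chains.

\begin{question}
Is it consistent with $\kappa^{<\kappa}=\kappa>\omega$ that the closed graphs on $\tk$ without a $\kappa$-coloring have a basis of size at most $\kappa$ under continuous homomorphisms?
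\end{question}

The proof of Theorem \ref{splitting} derives a coloring of $G$ by using the axiom of choice. This leaves the following open.

\begin{question}
Is it consistent that some closed graph on $\kk$ is minimal among those without a bianalytic $\kappa$-coloring?
\end{question}

\end{document}
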